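\documentclass{elsarticle}
\usepackage{amsmath,amssymb,amsthm,framed,hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{example}[theo]{Example}

\newcommand{\Av}{\operatorname{Av}}
\newcommand{\occ}{\operatorname{occ}}
\newcommand{\C}{\mathcal C}
\newcommand{\M}{\mathcal M}
\newcommand{\D}{\mathcal D}
\newcommand{\Oh}{\mathcal O}
\newcommand{\FS}{\textsc{Finite Simples}}

\begin{document}

\title{The complexity of deciding whether a permutation class contains finitely many simple permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the complexity of deciding, given a finite set $B$ of permutations, whether the class $\Av(B)$ contains finitely many simple permutations. Let $n$ be the total size of $B$, $k$ the number of pin-permutations in $B$, and $s$ the largest size of one of them. Bassino, Bouvel, Pierrot and Rossin solved the problem in time $\Oh(n\log n+s^{2k})$. We solve it in time $\Oh(n+2^{\Oh(k)}s)$, which is linear for every fixed $k$. We also prove that it is coNP-complete, and that under the Exponential Time Hypothesis it cannot be solved in time $2^{o(k)}n^{\Oh(1)}$. The algorithm is optimal in the same sense for the other two parameters: its running time is $2^{\Oh(n/\log n)}$ and $\Oh(n)+2^{2^{\Oh(s)}}$, and neither exponent can be improved beyond a constant factor. The algorithm tests $B$ against a list of periodic pin sequences that depends only on $k$.
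\end{abstract}

\maketitle

\noindent\textit{Keywords:} permutation class; simple permutation; pin-permutation; periodic word; fixed-parameter algorithm; coNP-completeness.

\section{Introduction}

Many results on permutation classes give a structural condition under which a class can be enumerated. A central example is the theorem of Albert and Atkinson~\cite{AA05}: a class with finitely many simple permutations is finitely based and has an algebraic generating function. To apply it to a class given by its basis, one must first solve the following problem.
\begin{quote}
\FS: given a finite set $B$ of permutations, does $\Av(B)$ contain only finitely many simple permutations?
\end{quote}
Throughout, $n=\sum_{\pi\in B}|\pi|$, and $k$ is the number of pin-permutations in $B$. We write $s$ for the maximum and $p$ for the product of their sizes.

Brignall, Ru\v{s}kuc and Vatter~\cite{BRV08} proved that the problem is decidable. They isolated its difficult part, which is to decide whether $\Av(B)$ contains finitely many proper pin-permutations, and translated it into a question on regular languages. Bassino, Bouvel, Pierrot and Rossin then gave an $\Oh(n\log n)$ algorithm for substitution-closed classes~\cite{BBPR10}. In~\cite{BBPR15}, building on the description of pin-permutations in~\cite{BBR11}, they treated all classes in time $\Oh(n\log n+p^2)$, hence $\Oh(n\log n+s^{2k})$. To our knowledge this has remained the best bound, and no hardness result was known. It leaves open whether $k$ can be removed from the exponent of $s$, and whether the problem is solvable in polynomial time.

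We answer both questions. The algorithm of Figure~\ref{fig:algo} runs in time $\Oh(n+2^{\Oh(k)}s)$ (Theorem~\ref{thm:algo}). This is linear for fixed $k$, polynomial for $k=\Oh(\log n)$, and always $\Oh(n+p)$. On the other hand, the problem is coNP-complete. Under the Exponential Time Hypothesis, the exponent of our algorithm is optimal up to a constant factor in terms of each of $k$, $n$ and $s$ (Theorem~\ref{thm:hard}).

\begin{figure}[ht]
\begin{framed}
\begin{enumerate}
\item If $\Av(B)$ contains infinitely many parallel alternations or wedge simple permutations, answer \emph{no}.
\item Find the pin-permutations of $B$, and let $k$ be their number.
\item List the periodic alternating words with at most $4k$ nonempty bispecial factors (the list may contain other periodic alternating words too).
\item If for some listed word $x$ the class $\C(x)$ contains no pin-permutation of $B$, answer \emph{no}. Otherwise answer \emph{yes}.
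\end{enumerate}
\end{framed}
\caption{The algorithm for \FS. The terms are defined in Sections~\ref{sec:prelim} and~\ref{sec:char}.}
\label{fig:algo}
\end{figure}

The algorithm rests on two facts. First, when a recurrent pin sequence avoids a pattern, the absence of at most four factors from its word accounts for this. Second, a shortest periodic word avoiding $K$ given words has at most $K$ nonempty bispecial factors, however long the given words are.

Several ingredients come from earlier work. The encoding of pin sequences by words is that of~\cite{BRV08}, in the variant of~\cite{BBPR10,BBPR15}. The classes defined by recurrent pin words, and their closure under nesting, were studied by Jarvis~\cite{Jar24} and by Brignall and Jarvis~\cite{BJ24}. For the analogous problem on prime graphs, Brignall, Choi, Jeong and Oum~\cite{BCJO19} already replaced automata by a search through periodic strings, whose number is doubly exponential in the size of the largest forbidden graph. Finally, Chelnokov~\cite{Che07}, Bogdanov and Chelnokov~\cite{BC13} and Lavrov~\cite{Lav12} bounded the period of a word that is \emph{uniquely determined} by $K$ forbidden factors, and we adapt two of their counting arguments.

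Section~\ref{sec:prelim} recalls the definitions and the results of~\cite{BRV08} that we use. Section~\ref{sec:char} characterizes the classes with finitely many proper pin-permutations in terms of periodic words. Section~\ref{sec:algo} derives the algorithm, Section~\ref{sec:hard} proves the lower bounds, and Section~\ref{sec:ccl} lists remaining questions. One finite verification is deferred to the appendix.

\section{Preliminaries on permutations}\label{sec:prelim}

\subsection{Permutation classes and simple permutations}

We identify a permutation $\sigma$ with its diagram $\{(i,\sigma_i)\}$. A finite set of points with distinct abscissae and distinct ordinates is identified with the permutation order isomorphic to it. The \emph{patterns} of $\sigma$ are the nonempty subsets of its diagram, and $\Av(B)$ is the class of permutations with no pattern in $B$. A permutation of size at least $4$ is \emph{simple} if it maps no interval onto an interval, apart from singletons and the whole set. The eight symmetries of the square act on diagrams and preserve these notions. Running times refer to the usual RAM model.

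\subsection{Pin-permutations and pin representations}

A point $q$ \emph{separates} a point $q'$ from a set $Y$ if the horizontal or the vertical line through $q$ has $q'$ on one side and $Y$ on the other. It is \emph{independent} of $Y$ if neither line splits $Y$. A \emph{pin sequence} is a sequence $(q_0,\dots,q_m)$ of points in which every $q_i$ with $i\ge1$ lies outside the bounding box of the earlier points and satisfies one of two conditions:
\begin{itemize}
\item $q_i$ is independent of $\{q_0,\dots,q_{i-1}\}$;
\item $i\ge 2$ and $q_i$ separates $q_{i-1}$ from $\{q_0,\dots,q_{i-2}\}$.
\end{itemize}
The sequence is \emph{proper} if the second condition holds for all $i\ge2$. A permutation is a \emph{(proper) pin-permutation} if its points can be ordered into a (proper) pin sequence, called a \emph{pin representation}. A pin-permutation of size $m$ is encoded by a word of length $m$ on eight letters~\cite{BRV08}, so there are at most $8^m$ of them.

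\subsection{Classes with finitely many simple permutations}

The next theorem involves two further families, the parallel alternations and the wedge simple permutations. All that we need to know about them is in the lemma following it.

\begin{theo}[\cite{BHV08,BRV08}]\label{thm:BRV}
The class $\Av(B)$ contains finitely many simple permutations if and only if it contains finitely many parallel alternations, finitely many wedge simple permutations and finitely many proper pin-permutations.
\end{theo}

\begin{lem}[{\cite[Section 2]{BRV08}}]\label{lem:BRV}
The class $\Av(B)$ contains finitely many parallel alternations and wedge simple permutations if and only if $B$ meets every symmetry of each of the classes
\begin{align*}
\D_1&=\Av(123,2413,3412),\\
\D_2&=\Av(1243,1324,1423,1432,2431,3124,4123,4132,4231,4312),\\
\D_3&=\Av(2134,2143,3124,3142,3241,3412,4123,4132,4231,4312).
\end{align*}
\end{lem}

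Guillemot and Marx~\cite{GM14} showed that containment of any fixed pattern in $\pi$ can be tested in time $\Oh(|\pi|)$. The condition of Lemma~\ref{lem:BRV} can therefore be tested in time $\Oh(n)$.

\section{Characterization of classes with finitely many proper pin-permutations}\label{sec:char}

We show in this section that if $\Av(B)$ contains infinitely many proper pin-permutations, then it contains a periodic pin sequence whose complexity is bounded in terms of $k$ alone (Theorem~\ref{thm:char}).

\subsection{Alternating words and their classes}

The four \emph{directions} are $U,D$ (vertical) and $L,R$ (horizontal). A word of directions is \emph{alternating} if consecutive letters are perpendicular. We write $\M$ for the set of all finite alternating words. For perpendicular directions $a$ and $b$, a point is \emph{in the corner $ab$} of a set $Y$ if it lies beyond every point of $Y$ in both directions $a$ and $b$.

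\begin{defi}
Let $Y$ be a permutation and let $w=w_0w_1\cdots w_m\in\M$ with $m\ge1$. The permutation $Y\cdot w$ is obtained by adding points $q_1,\dots,q_m$ to $Y$ as follows, where $Y_i=Y\cup\{q_1,\dots,q_i\}$ and $Y_{-1}=Y_0=Y$. The point $q_1$ is in the corner $w_0w_1$ of $Y$. For $i\ge2$, the point $q_i$ lies beyond $Y_{i-1}$ in direction $w_i$ and separates $q_{i-1}$ from $Y_{i-2}$.
\end{defi}

When $Y$ is the permutation $1$, we call its point $q_0$. Products are read from left to right. For instance $1\cdot LUR=312$ and $1\cdot LUR\cdot LUR=53124$.

\begin{lem}\label{lem:corner}
In $Y\cdot w$, each point $q_i$ with $i\ge1$ is in the corner $w_{i-1}w_i$ of $Y_{i-2}$. Hence, for $j\ge i$ and every nonempty $Z\subseteq Y_{i-2}$, the set $Z\cup\{q_i,\dots,q_j\}$ is the permutation $Z\cdot(w_{i-1}\cdots w_j)$.
\end{lem}

\begin{proof}
For $i=1$ the first claim is the definition. For $i\ge2$, the point $q_{i-1}$ lies beyond $Y_{i-2}$ in direction $w_{i-1}$. So does $q_i$, which separates them. The second claim follows because the conditions on $q_{i+1},\dots,q_j$ survive the deletion of points of $Y_{i-2}$.
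\end{proof}

A set of words is \emph{factorial} if it is closed under taking factors. A factorial set $F\subseteq\M$ is \emph{recurrent} if it contains a nonempty word and, for all $u,v\in F$, it contains a word of the form $utv$. Such a set is infinite, and each of its words can be extended to the left within it. We define
\[
\C(F)=\{\pi \mid \pi \text{ is a pattern of } 1\cdot w \text{ for some } w\in F \text{ with } |w|\ge2\}.
\]
The set $\M$ is recurrent. By a \emph{periodic word} we mean a bi-infinite one. The set $F(x)$ of factors of a periodic alternating word $x$ is recurrent, and we write $\C(x)$ for $\C(F(x))$.

Part (b) of the next lemma is the closure property studied in~\cite{Jar24,BJ24}, and part (c) is essentially in~\cite{BRV08}.

\begin{lem}\label{lem:basic}
Let $F$ be recurrent.
\begin{enumerate}
\item[(a)] $\C(F)$ contains $1$, $12$ and $21$.
\item[(b)] If $\rho\in\C(F)$, $w\in F$ and $|w|\ge2$, then $\rho\cdot w\in\C(F)$.
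\item[(c)] The proper pin-permutations of size at least $2$ are the permutations $1\cdot w$ with $w\in\M$, $|w|\ge2$. The pin-permutations are the elements of $\C(\M)$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) If $|w|=3$, then $1\cdot w$ has size $3$ and is not monotone.

(b) Embed $\rho$ in $1\cdot u$ with $u\in F$, choose $utw\in F$, and apply Lemma~\ref{lem:corner} in $1\cdot(utw)$ with $Z$ the copy of $\rho$.

(c) A separating pin lies beyond the earlier points in exactly one direction, so two consecutive separating pins have perpendicular directions. An independent pin lies in a corner, whose two letters can be written in either order. Cutting a pin representation before each independent pin therefore expresses the permutation as $1\cdot w^{(1)}\cdots w^{(j)}$ with all $w^{(i)}\in\M$. Here $j=1$ exactly when the representation is proper. By (b), the permutation is in $\C(\M)$. Conversely, Lemma~\ref{lem:corner} shows that every subsequence of the points $q_0,\dots,q_m$ of $1\cdot w$ is a pin sequence.
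\end{proof}

\subsection{Peeling a permutation}

A permutation may have exponentially many pin representations. However, when a representation is read backwards from its last pin, everything is forced up to the first independent pin that is met.

\begin{defi}
Let $\sigma$ be a permutation of size at least $3$ and let $a$ be a direction. The \emph{peeling of $\sigma$ in direction $a$} starts with $X_1=\sigma$ and $a_1=a$. At step $i$, let $r_i$ be the furthest point of $X_i$ in direction $a_i$, put $X_{i+1}=X_i\setminus\{r_i\}$, and use the first rule that applies.
\begin{enumerate}
\item[(P1)] If $r_i$ is also the furthest point of $X_i$ in a direction $b$ perpendicular to $a_i$, the peeling \emph{succeeds} with the word $b\,a_i\cdots a_1$.
\item[(P2)] If $|X_i|=3$, it \emph{succeeds} with the word $a_i\cdots a_1$.
\item[(P3)] If $r_i$ is the second furthest point of $X_i$ in a direction $b$ perpendicular to $a_i$, set $a_{i+1}=b$ and go to step $i+1$.
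\item[(P4)] Otherwise the peeling \emph{fails}.
\end{enumerate}
When the peeling succeeds at step $i$, its \emph{remainder} is $X_{i+1}$.
\end{defi}

The direction $b$ is unique in (P1), and also in (P3) because there $|X_i|\ge4$. The word of a successful peeling is alternating and has length less than $|\sigma|$.

\begin{example}\label{ex:peel}
The peelings of $53124$ in directions $U$, $L$, $R$ succeed with the words $LU$, $UL$, $LUR$, and the one in direction $D$ fails. The peelings of $51423$ in directions $U$, $L$, $D$ succeed with the words $LU$, $UL$, $ULD$, and the one in direction $R$ fails.
\end{example}

\begin{lem}\label{lem:peel}
Let $F$ be recurrent and let $|\sigma|\ge3$.
\begin{enumerate}
\item[(a)] If $\sigma\in\C(F)$, then some peeling of $\sigma$ succeeds with a word of $F$.
\item[(b)] If some peeling of $\sigma$ succeeds with a word $w\in F$ and remainder $\rho$, then $\sigma\in\C(F)$ if and only if $\rho\in\C(F)$.
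\end{enumerate}
\end{lem}

\begin{proof}
(a) Regard $\sigma$ as a subset $X$ of the points $q_0,\dots,q_m$ of $1\cdot u$, where $u=u_0\cdots u_m\in F$. Let $q_j$ be the last point of $X$, and peel in direction $u_j$. We claim that at step $i$, with $t=j-i+1$,
\[
X_i=X\cap\{q_0,\dots,q_t\},\qquad r_i=q_t,\qquad a_i=u_t .
\]
This holds for $i=1$. Assume that it holds at step $i$; then $t\ge2$ since $|X_i|\ge3$.

If $q_{t-1}\notin X$, then $q_t$ is in the corner $u_{t-1}u_t$ of $X_{i+1}$ by Lemma~\ref{lem:corner}, and (P1) returns $u_{t-1}\cdots u_j\in F$. If $q_{t-1}\in X$, then $q_t$ separates $q_{t-1}$ from the other points of $X_{i+1}$. So (P1) does not apply, and $q_t$ is second furthest in direction $u_{t-1}$. Either (P2) returns $u_t\cdots u_j\in F$, or (P3) applies and the claim holds at step $i+1$.

(b) One implication holds because $\rho$ is a pattern of $\sigma$. For the other, let $\rho\in\C(F)$ and let $i$ be the last step. For $h<i$, the point $r_h$ lies beyond $X_{h+1}$ in direction $a_h$ and separates $r_{h+1}$ from $X_{h+2}$. If the peeling ends by (P1), it follows that $\sigma=\rho\cdot w$, and Lemma~\ref{lem:basic}(b) applies.

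Suppose that it ends by (P2), so that $r_i$ separates the two points of $\rho$. Extend $w$ by three letters to a word $dcbw\in F$, and let $\bar c$ be the direction opposite to $c$. One point of $\rho$ is in the corner $cb$ or $\bar cb$ of the other. Hence $\sigma$ is $1\cdot(cbw)$ or $1\cdot(\bar cbw)$. In $1\cdot(dcbw)$, the point $q_2$ is in the corner $cb$ of $q_0$ and in the corner $\bar cb$ of $q_1$. Deleting $q_1$ or $q_0$ thus yields these two permutations, and $\sigma\in\C(F)$.
\end{proof}

\begin{lem}\label{lem:four}
Let $F$ be recurrent and $\pi\notin\C(F)$. There is a set $W$ of at most four words, of length at most $|\pi|$ and not in $F$, such that $\pi\notin\C(F')$ for every recurrent $F'$ disjoint from $W$.
\end{lem}

\begin{proof}
Let $\sigma$ be a smallest pattern of $\pi$ outside $\C(F)$. By Lemma~\ref{lem:basic}(a), $|\sigma|\ge3$. Let $W$ be the set of words of the successful peelings of $\sigma$. Their remainders are in $\C(F)$ by minimality, so no word of $W$ is in $F$ by Lemma~\ref{lem:peel}(b). If $F'$ is disjoint from $W$, then $\sigma\notin\C(F')$ by Lemma~\ref{lem:peel}(a), and hence $\pi\notin\C(F')$.
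\end{proof}

\subsection{Shortest periodic words avoiding a set of factors}

A word \emph{avoids} a set $S$ if none of its factors is in $S$. We write $\|S\|$ for the total length of the words of $S$. The first lemma is the usual pumping argument in the automaton of Aho and Corasick~\cite{AC75}.

\begin{lem}\label{lem:pump}
If a finite set $S$ of words is disjoint from a recurrent set $F$, then some periodic alternating word of period at most $\|S\|+4$ avoids $S$.
\end{lem}

\begin{proof}
Let $\Pi$ consist of the four letters and the nonempty prefixes of words of $S$. The \emph{state} of a nonempty word is its longest suffix in $\Pi$. The state of $u$ determines the last letter of $u$, whether $u$ has a suffix in $S$, and the state of $ua$ for each letter $a$. A word of $F$ of length $|\Pi|+1$ has two nonempty prefixes $u$ and $ut$ with the same state, where $1\le|t|\le|\Pi|$. Then $uttt\cdots$ is alternating and avoids $S$, and so does the periodic word $t^\infty$.
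\end{proof}

Let $x$ be a periodic alternating word. A nonempty factor $v$ of $x$ has one or two \emph{left extensions}, that is, letters $a$ with $av\in F(x)$. Likewise it has one or two \emph{right extensions}. It is \emph{right special} if it has two right extensions, and \emph{bispecial} if it has two on each side. Let $\beta(x)$ be the number of nonempty bispecial factors of $x$. This number is finite, since a factor longer than the period has a unique extension on each side.

An \emph{obstruction} of $x$ is a word $avb\notin F(x)$, with $a,b$ letters and $v$ nonempty, such that $av,vb\in F(x)$. Let $\omega(x)$ be the number of obstructions. The next lemma is the key to the algorithm.

\begin{lem}\label{lem:shortcut}
Let $x$ have the smallest period among the periodic alternating words that avoid a finite set $S$. Then $\omega(x)\le|S|$.
\end{lem}

\begin{proof}
Let $P$ be the least period of $x$, and let $z=avb$ be an obstruction. Let $i$ be the starting position of an occurrence of $v$ followed by $b$, and $j$ that of an occurrence of $v$ preceded by $a$. Since $z\notin F(x)$, we have $i\not\equiv j\pmod P$, so we may assume $i<j<i+P$.

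The factor of $x$ on the interval $I=[i,j+|v|-1]$ begins and ends with $v$, so it has period $j-i$. Let $y$ be the word of period $j-i$ that agrees with $x$ on $I$. Since $y_{j+|v|}=y_{i+|v|}=b$, the factor of $y$ on $[j-1,j+|v|]$ is $z$. Every factor of $y$ has an occurrence starting in $[i,j-1]$. This occurrence either stays inside $I$ or covers $[j-1,j+|v|]$. Therefore:
\begin{equation}\label{eq:shortcut}
\text{every factor of $y$ is a factor of $x$ or contains $z$.}
\end{equation}
As $|z|\ge3$, this shows in particular that $y$ is alternating. Its period is smaller than $P$, so it has a factor $t_z\in S$. By~\eqref{eq:shortcut}, $t_z$ contains $z$.

Suppose that $t_z=t_{z'}$ for an obstruction $z'$. Then $z'$ is a factor of $y$ but not of $x$, so $z'$ contains $z$ by~\eqref{eq:shortcut}. All proper factors of $z'$ are in $F(x)$, so $z'=z$. Hence the map $z\mapsto t_z$ is injective.
\end{proof}

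The following inequality is the version for alternating words of one of Chelnokov~\cite{Che07} (see also~\cite{BC13}). We derive it from Cassaigne's formula~\cite{Cas97}.

\begin{lem}\label{lem:bispecial}
Every periodic alternating word satisfies $\beta(x)\le\omega(x)$.
\end{lem}

\begin{proof}
Let $f(m)$ be the number of factors of length $m$. For a nonempty factor $v$, let $l(v)$ and $r(v)$ be its numbers of left and right extensions, and let $e(v)$ be the number of factors of the form $avb$. Then, for $m\ge1$,
\[
f(m+2)-2f(m+1)+f(m)=\sum_{|v|=m}\bigl(e(v)-l(v)-r(v)+1\bigr).
\]
The summand is $e(v)-3$ if $v$ is bispecial, and $0$ otherwise. Since $f$ is eventually constant, summing over $m\ge1$ gives $\sum_v(e(v)-3)=f(1)-f(2)\le0$, where $v$ runs over the nonempty bispecial factors. Each such $v$ is the middle part of exactly $4-e(v)$ obstructions. Hence $\omega(x)\ge\sum_v(4-e(v))\ge\beta(x)$.
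\end{proof}

\subsection{The criterion}

\begin{theo}\label{thm:char}
For a finite set $B$ of permutations, the following are equivalent.
\begin{enumerate}
\item[(i)] $\Av(B)$ contains infinitely many proper pin-permutations.
\item[(ii)] There is a periodic alternating word $x$ with $\C(x)\cap B=\emptyset$.
\item[(iii)] There is such a word with $\beta(x)\le4k$ and with period at most $4n+4$.
\end{enumerate}
\end{theo}

\begin{proof}
Clearly (iii) implies (ii). If (ii) holds, then $\C(x)\subseteq\Av(B)$ because $\C(x)$ is closed under taking patterns. As $\C(x)$ contains $1\cdot w$ for arbitrarily long words $w$, we get (i).

Assume (i). Let $G$ be the set of words $w\in\M$ such that $|w|\le1$ or $1\cdot w\in\Av(B)$. It is infinite by Lemma~\ref{lem:basic}(c) and factorial by Lemma~\ref{lem:corner}. There are finitely many words of each length, so the intersection of a chain of infinite factorial sets is infinite. By Zorn's lemma, $G$ has a minimal infinite factorial subset $F$.

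For $u\in F$, the words of $F$ that do not contain $u$ form a proper factorial subset of $F$, which must be finite. Thus, for $u,v\in F$, every long enough word of $F$ contains $u$ in its first half and $v$ in its second half. So $F$ is recurrent, and $\C(F)\cap B=\emptyset$.

Apply Lemma~\ref{lem:four} to $F$ and each pin-permutation of $B$, and let $S$ be the union of the sets obtained. Then $S\cap F=\emptyset$, $|S|\le4k$ and $\|S\|\le4n$. Let $x$ be a periodic alternating word of smallest period avoiding $S$. By Lemma~\ref{lem:pump}, it exists and has period at most $4n+4$. By Lemmas~\ref{lem:shortcut} and~\ref{lem:bispecial}, $\beta(x)\le4k$. The class $\C(x)$ contains no pin-permutation of $B$ by the choice of $S$, and no other element of $B$ by Lemma~\ref{lem:basic}(c).
\end{proof}

\section{An algorithm that is linear for a fixed number of pin-permutations}\label{sec:algo}

To use Theorem~\ref{thm:char}, we must list the words $x$ with $\beta(x)\le4k$ and test membership in $\C(x)$.

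\subsection{Listing the periodic words with few bispecial factors}

The doubling argument below is taken from~\cite{Che07,BC13}. For binary words, the optimal bound is a Fibonacci number~\cite{BC13,Lav12}.

\begin{lem}\label{lem:period}
The least period $P$ of a periodic alternating word $x$ is at most $2^{\beta(x)+2}$.
\end{lem}

\begin{proof}
Let $\occ(v)$ be the number of positions modulo $P$ at which $v$ occurs. It equals $1$ for factors of length at least $P$. Start from a letter with $\occ\ge P/4$, and repeatedly append the right extension with the most occurrences. The value of $\occ$ drops only after right special factors, and each time by a factor at most $2$. So there are at least $\log_2(P/4)$ nonempty right special factors with distinct values of $\occ$.

If a right special factor $v$ has a unique left extension $a$, then $av$ is right special and $\occ(av)=\occ(v)\ge2$. Repeating this, we reach a bispecial factor with the same value of $\occ$. Hence $\beta(x)\ge\log_2(P/4)$.
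\end{proof}

\begin{lem}\label{lem:list}
Given $K$, one can compute in time $2^{\Oh(K)}$ a list of periodic alternating words, of periods at most $2^{K+2}$, that contains up to a shift every $x$ with $\beta(x)\le K$.
\end{lem}

\begin{proof}
Put $P=2^{K+2}$, and suppose that $\beta(x)\le K$. Let $F_m$ be the set of factors of $x$ of length $m$. For a nonempty factor $v$, let $E(v)=\{(a,b)\mid avb\in F(x)\}$. If $v$ is not bispecial, then $E(v)$ is the product of its sets of left and right extensions. If $v$ is bispecial, then $E(v)$ is one of the seven subsets of that product which project onto both coordinates.

The \emph{code} of $x$ consists of $F_2$ and of the sequence of these seven-way choices, padded to length $K$. The bispecial factors are taken by increasing length, and lexicographically within each length. There are at most $2^8\,7^K$ possible codes. For $m\ge1$, the set $F_{m+1}$ determines $F_m$ and the extensions of its words, and hence which of them are bispecial. Reading the next entries of the code then gives $F_{m+2}$.

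Run this procedure up to length $P$ on every possible code. Discard the code if its entries run out, or if some level is empty or has more than $P$ words. Otherwise pick one word of length $P$ from the last level, and output $t^\infty$ for each nonempty prefix $t$ of it for which $t^\infty$ is alternating. This takes time $P^{\Oh(1)}$ per code. By Lemma~\ref{lem:period}, the code of $x$ is not discarded and one of its outputs is a shift of $x$.
\end{proof}

\subsection{Testing membership}

\begin{lem}\label{lem:member}
One can decide in time $\Oh(|\pi|)$ whether $\pi$ is a pin-permutation. Given an alternating word $x$ of period $P$, one can decide in time $\Oh(P|\pi|)$ whether $\pi\in\C(x)$.
\end{lem}

\begin{proof}
We must decide whether $\pi\in\C(F)$, where $F$ is $\M$ or $F(x)$. By Lemma~\ref{lem:peel}, we may repeatedly replace the current permutation by the remainder of any peeling that succeeds with a word of $F$. The answer is negative if there is no such peeling, and positive once at most two points remain.

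Keep one copy of the current permutation for each direction. Each copy is stored as two doubly linked lists, sorted by abscissa and by ordinate. A step of a peeling inspects the ends of these lists and deletes one point, in constant time.

In each round, advance the four peelings in turn, one step at a time. Abandon a peeling when it fails, or when the part of its word found so far is not in $F$. As soon as one of them succeeds with a word of $F$, say after $t$ steps, undo the deletions in the other three copies in reverse order. Then delete the $t$ peeled points from these copies and start a new round. A round that removes $t$ points takes $\Oh(t)$ steps, and a final unsuccessful round takes $\Oh(|\pi|)$ steps. The total is $\Oh(|\pi|)$ steps.

For $F=\M$ no test on the words is needed. For $F=F(x)$, each peeling maintains the set of positions modulo $P$ at which its current word occurs in $x$. Prepending a letter updates this set in time $\Oh(P)$.
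\end{proof}

\subsection{Complexity analysis}

\begin{theo}\label{thm:algo}
The algorithm of Figure~\ref{fig:algo} solves \FS\ in time $\Oh(n+2^{\Oh(k)}s)$.
\end{theo}

\begin{proof}
Correctness follows from Theorems~\ref{thm:BRV} and~\ref{thm:char}, since $\C(x)$ contains only pin-permutations. Step~1 takes time $\Oh(n)$, as noted after Lemma~\ref{lem:BRV}. So does Step~2, by Lemma~\ref{lem:member}. Step~3 takes time $2^{\Oh(k)}$, by Lemma~\ref{lem:list} with $K=4k$. Step~4 performs $2^{\Oh(k)}$ membership tests, each in time $\Oh(2^{4k}s)$.
\end{proof}

\begin{cor}\label{cor:algo}
The running time is also bounded by each of
\[
2^{\Oh(n/\log n)},\qquad \Oh(n)+2^{2^{\Oh(s)}},\qquad \Oh(n+p).
\]
\end{cor}

\begin{proof}
Fewer than $8^{m+1}$ pin-permutations have size at most $m$. Taking $m=s$ gives $k<8^{s+1}$. Taking $m=\frac12\log_8n$ gives $k=\Oh(\sqrt n+n/\log n)$. Taking $m=\frac12\log_8k$ shows that all but $\Oh(\sqrt k)$ pin-permutations of $B$ have size $\Omega(\log k)$. Thus $p\ge s\,2^{\Omega(k\log\log k)}$ for large $k$, and $2^{\Oh(k)}s=\Oh(p)$.
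\end{proof}

\section{Matching lower bounds}\label{sec:hard}

The Exponential Time Hypothesis (ETH) states that, for some $\delta>0$, \textsc{3-Sat} on $N$ variables cannot be solved in time $\Oh(2^{\delta N})$. By the sparsification lemma of Impagliazzo, Paturi and Zane~\cite{IPZ01}, it implies that formulas with $N$ variables and $M$ clauses cannot be decided in time $2^{o(N+M)}$.

\begin{theo}\label{thm:hard}
\FS\ is coNP-complete. Under ETH, it cannot be solved in any of the times
\[
2^{o(k)}\,n^{\Oh(1)},\qquad 2^{o(n/\log n)},\qquad 2^{2^{o(s)}}n^{\Oh(1)}.
\]
These statements remain true when $B$ is required to be an antichain.
\end{theo}

We first encode a formula by constraints on words, and then encode these constraints by permutations.

\subsection{From formulas to words}

A \emph{constraint} is a nonempty finite set of nonempty words. A bi-infinite word \emph{satisfies} it if at least one word of the set is not a factor.

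\begin{lem}\label{lem:sat}
From a 3-CNF formula with $N\ge2$ variables and $M$ clauses, one can build in polynomial time $\Oh(N+M)$ constraints over a four-letter alphabet, each with at most three words of length $\Oh(\log N)$, with the following property. The formula is satisfiable if and only if some periodic word satisfies all the constraints.
\end{lem}

The difficulty is to force the word to assign every variable while using only $\Oh(N)$ short words. We let the variables be the feedback values of a reversible shift register. The word runs the register forwards, then backwards to recover the initial state (the uncomputation idea of Bennett~\cite{Ben73}), and then moves on to the next initial state.

\begin{proof}
Let $\ell\ge4$ be minimal with $4^\ell\ge8N$, and put $Q=2^\ell$ and $m=Q/2$. Let $\gamma$ be a binary de Bruijn word of order $\ell$: it has period $Q$, and each binary word of length $\ell$ occurs in it at exactly one position modulo $Q$.

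Our alphabet is $\{0,1\}^2$, so a word consists of a \emph{clock track} and a \emph{data track}. For a binary word $d$ with $|d|\ge\ell$, let $\langle t;d\rangle$ be the word with clock track $\gamma_t\cdots\gamma_{t+|d|-1}$ and data track $d$. We write $\tilde u$ for the reverse of $u$. For $u\in\{0,1\}^\ell$, we write $u^+$ for its successor as an integer modulo $2^\ell$.

There are $(m-\ell)2^{\ell-1}\ge4^\ell/8\ge N$ pairs $(t,v)$ with $1\le t\le m-\ell$ and $v\in\{0,1\}^{\ell-1}$. Adding unused variables, we take these pairs as the variables of the formula. For bits $a$ and $b$, we say that the two words
\[
\langle t;\,avb\rangle\qquad\text{and}\qquad\langle Q+1-t-\ell;\,b\tilde va\rangle
\]
\emph{assign} the value $a+b\bmod2$ to the variable $(t,v)$. The constraints are as follows.
\begin{enumerate}
\item[(C1)] $\{w\}$, for each word $w$ of length $\ell+1$ whose clock track is not a factor of $\gamma$.
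\item[(C2)] $\{\langle m-\ell+1;\,uu'\rangle\}$, for all $u,u'\in\{0,1\}^\ell$ with $u'\ne\tilde u$.
\item[(C3)] $\{\langle Q-\ell+1;\,\tilde uu'\rangle\}$, for all $u,u'\in\{0,1\}^\ell$ with $u'\ne u^+$.
\item[(C4)] $\{w,w'\}$, whenever $w$ and $w'$ assign different values to the same variable.
\item[(C5)] For each clause, the set with one word $\langle t;\,0vb\rangle$ for each literal, where $(t,v)$ is the variable of the literal and $b$ is the value that makes it false.
\end{enumerate}
There are $\Oh(4^\ell+M)=\Oh(N+M)$ constraints, and their words have length at most $2\ell$.

A bi-infinite word satisfies (C1) if and only if its clock track is a shift of $\gamma$. We may then assume that it is $\gamma$. The word $\langle t;d\rangle$ is a factor exactly when $d$ occurs in the data track at a position congruent to $t$ modulo $Q$. Cut the data track into blocks on the positions $jQ+1,\dots,(j+1)Q$, and write each block as
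\[
e_1\cdots e_m\;e'_m\cdots e'_1 .
\]
Then (C2) says that in every block $e$ and $e'$ have the same last $\ell$ letters. Next, (C3) says that every block is followed by one beginning with $(e'_1\cdots e'_\ell)^+$. Finally, (C4) says that there is an assignment $\alpha$ such that, in every block, both $e$ and $e'$ obey the recurrence
\begin{equation}\label{eq:rec}
e_{t+\ell}\equiv e_t+\alpha(t,\,e_{t+1}\cdots e_{t+\ell-1})\pmod 2\qquad(1\le t\le m-\ell).
\end{equation}

Suppose that $\alpha$ satisfies the formula. For each $u\in\{0,1\}^\ell$, let $e^u$ be the solution of~\eqref{eq:rec} that begins with $u$. Repeat the blocks $e^u\,\widetilde{e^u}$ periodically, in the cyclic order of the $u$. The resulting word satisfies (C1)--(C4). It satisfies (C5) because $\langle t;0vb\rangle$ can occur only if $b=\alpha(t,v)$.

Conversely, suppose that a word satisfies all the constraints, and take $\alpha$ as in~\eqref{eq:rec}. The recurrence can be solved backwards, so (C2) gives $e=e'$ in every block. By (C3), the prefixes $e_1\cdots e_\ell$ of the blocks then run through all of $\{0,1\}^\ell$. For each $t$, the map $e_1\cdots e_\ell\mapsto e_t\cdots e_{t+\ell-1}$ defined by~\eqref{eq:rec} is a bijection. So for every variable $(t,v)$ some block has $e_t\cdots e_{t+\ell-1}=0v$, and the word $\langle t;\,0\,v\,\alpha(t,v)\rangle$ is a factor. By (C5), every clause has a literal that is true under $\alpha$.
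\end{proof}

\subsection{From words to permutations}

A word is \emph{$L$-free} if it does not contain the letter $L$. A finite word is \emph{admissible} if it consists of $R$ followed by at least two factors from $\{UR,DR\}$. To a set $T=\{w^{(1)},\dots,w^{(j)}\}$ of admissible words, listed in any order, we associate the permutation
\[
\pi_T=12\cdot w^{(1)}\cdots w^{(j)} .
\]

\begin{lem}\label{lem:gadget}
Let $x$ be an $L$-free periodic alternating word. Then $\pi_T\in\C(x)$ if and only if $T\subseteq F(x)$.
\end{lem}

\begin{proof}
If $T\subseteq F(x)$, apply Lemma~\ref{lem:basic}. For the converse, by induction it suffices to prove the following: if $\sigma=\rho\cdot w$ is in $\C(x)$, with $|\rho|\ge2$ and $w=w_0\cdots w_m$ admissible, then $w\in F(x)$.

By Lemma~\ref{lem:peel}(a), some peeling of $\sigma$ succeeds with a word of $F(x)$. This word is $L$-free, so the direction of the peeling is not $L$. The two rightmost points of $\sigma$ are $q_m$ and $q_{m-2}$. Since $m\ge4$, both are separating pins of direction $R$, so neither is the highest or the lowest point. A peeling in direction $U$ or $D$ therefore fails or produces the letter $L$ at its first step. Hence the direction is $R$. That peeling removes $q_m,\dots,q_2$ by (P3) and then $q_1$ by (P1), and its word is $w$.
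\end{proof}

Three small permutations suffice to restrict attention to $L$-free words. Let
\[
B_1=\{53124,\ 13542,\ 51423\}.
\]

\begin{lem}\label{lem:Lfree}
Let $x$ be a periodic alternating word. If $x$ is $L$-free, then $\C(x)\cap B_1=\emptyset$. Conversely, if $\C(x)\cap B_1=\emptyset$, then $\C(x)=\C(x')$ for some $L$-free periodic alternating word $x'$.
\end{lem}

\begin{proof}
By Example~\ref{ex:peel} and the symmetry exchanging $U$ and $D$, the word of every successful peeling of an element of $B_1$ contains $L$. Lemma~\ref{lem:peel}(a) gives the first claim.

The elements of $B_1$ are the permutations $1\cdot w\cdot w$ for $w=LUR$, $LDR$ and $ULD$. If $\C(x)\cap B_1=\emptyset$, then $x$ avoids these three words by Lemma~\ref{lem:basic}(b). Assume that $x$ contains $L$. Every $L$ is followed two positions later by $L$, so by periodicity $x$ contains no $R$. Then every $U$ is followed two positions later by $U$. So $x$ is $(LU)^\infty$ or $(LD)^\infty$. Up to exchanging $U$ and $D$, it remains to show that $\C((LD)^\infty)=\C((RU)^\infty)$, that is, that the latter class is invariant under the half-turn.

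Let $q_1,q_2,\dots$ be the points added by the word $RURU\cdots$; they form the increasing oscillating sequence. By Lemma~\ref{lem:corner}, $\C((RU)^\infty)$ consists of the patterns of the sets $\{q_1,\dots,q_{2j}\}$. The point $q_{i'}$ is in the corner $RU$ of $q_i$ when $i'\ge i+2$. The point $q_{i+1}$ is in the corner $RD$ of $q_i$ for odd $i$, and in its corner $LU$ for even $i$. These relations are preserved by the half-turn combined with the relabelling $i\mapsto2j+1-i$, which proves the invariance.
\end{proof}

We must also exclude the parallel alternations and wedge simple permutations without affecting any class $\C(x)$. Let $B_0$ be the set of all symmetries of
\[
531642,\qquad 53627184,\qquad 246975318 .
\]

\begin{lem}\label{lem:B0}
These three permutations belong to $\D_1$, $\D_2$ and $\D_3$ respectively. No element of $B_0$ is a pin-permutation.
\end{lem}

The verification is in the appendix.

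\subsection{Proof of Theorem~\ref{thm:hard}}

\paragraph{Membership in coNP}
Suppose that $\Av(B)$ contains infinitely many simple permutations. By Theorems~\ref{thm:BRV} and~\ref{thm:char}, either the condition of Lemma~\ref{lem:BRV} fails, or $\C(x)\cap B=\emptyset$ for an alternating word $x$ of period at most $4n+4$. One period of $x$ is then a certificate, which Lemma~\ref{lem:member} checks in time $\Oh(n^2)$.

\paragraph{The reduction}
Take the constraints given by Lemma~\ref{lem:sat} for a formula $\Phi$, and rename the four letters $1,2,3,4$. Let $h$ be the morphism defined by $h(i)=RU(RD)^i$. For a nonempty word $w$, the word $\hat w=h(w)\,RUR$ is admissible. Let $\mathcal T$ consist of the constraints with each word $w$ replaced by $\hat w$, together with the two constraints $\{RURUR\}$ and $\{(RD)^5R\}$.

An $L$-free periodic alternating word satisfies these last two constraints exactly when it is a shift of $h(y)$ for a periodic word $y$. Moreover, $\hat w$ is a factor of $h(y)$ if and only if $w$ is a factor of $y$. So $\Phi$ is satisfiable if and only if some $L$-free periodic alternating word satisfies $\mathcal T$. Put
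\[
B=B_0\cup B_1\cup\{\pi_T\mid T\in\mathcal T\}.
\]
The following statements are equivalent.
\begin{enumerate}
\item $\Av(B)$ contains infinitely many simple permutations.
\item $\C(x)\cap B=\emptyset$ for some periodic alternating word $x$.
\item Some $L$-free periodic alternating word $x$ has $\pi_T\notin\C(x)$ for all $T\in\mathcal T$.
\item $\Phi$ is satisfiable.
\end{enumerate}
Indeed, by Lemmas~\ref{lem:BRV} and~\ref{lem:B0}, $\Av(B)$ contains finitely many parallel alternations and wedge simple permutations. Theorems~\ref{thm:BRV} and~\ref{thm:char} then give $1\Leftrightarrow2$. No class $\C(x)$ meets $B_0$, so Lemma~\ref{lem:Lfree} gives $2\Leftrightarrow3$. Lemma~\ref{lem:gadget} gives $3\Leftrightarrow4$.

The set $B$ is built in polynomial time, and its elements have size $\Oh(\log N)$. We can therefore list all their patterns in polynomial time and delete the non-minimal elements of $B$. This makes $B$ an antichain without changing $\Av(B)$, and proves coNP-hardness.

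\paragraph{The parameters}
The instance satisfies
\[
k=\Oh(N+M),\qquad s=\Oh(\log N),\qquad n=\Oh\bigl((N+M)\log N\bigr).
\]
In particular $n/\log n=\Oh(N+M)$. An algorithm with any of the three running times of the theorem would therefore decide $\Phi$ in time $2^{o(N+M)}$, contradicting ETH. \qed

\section{Conclusion}\label{sec:ccl}

Testing the hypothesis of the Albert--Atkinson theorem is coNP-complete, and the difficulty comes only from the number of pin-permutations in the basis. When this number is bounded, the test takes linear time. In general, Theorem~\ref{thm:algo}, Corollary~\ref{cor:algo} and Theorem~\ref{thm:hard} show that, under ETH and up to polynomial factors, the best possible running times are $2^{\Theta(k)}$, $2^{\Theta(n/\log n)}$ and $2^{2^{\Theta(s)}}$.

We have not determined the constants in these exponents, and the one given by our algorithm is large. Reducing it would matter for an implementation. It would also be interesting to carry both bounds over to the problem on prime graphs of~\cite{BCJO19}, where chains play the role of pin sequences.

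\section*{Appendix: proof of Lemma~\ref{lem:B0}}

\paragraph{Membership in the three classes}
The permutation $531642$ is a concatenation of two decreasing sequences, and so are all its patterns. None of $123$, $2413$, $3412$ has this form.

In $53627184$, every entry but the last is a left-to-right maximum or minimum. Each basis element of $\D_2$ other than $1243$ and $4312$ has an entry, not in last position, which is neither. An occurrence of $1243$ or $4312$ would have to end with the entry $4$. This is impossible, because the entries below $4$ decrease and those above it increase.

Without its last entry, $246975318$ increases and then decreases, so it avoids $213$ and $312$. Each basis element of $\D_3$ other than $3412$ and $4312$ has one of these two patterns in its first three entries. An occurrence of $3412$ or $4312$ ends with a pattern $312$, hence with the entry $8$. It would then need two entries larger than $8$.

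\paragraph{None is a pin-permutation}
The class $\C(\M)$ is invariant under the eight symmetries. By Lemmas~\ref{lem:basic}(c) and~\ref{lem:peel}(a), it suffices to check that all four peelings of each of the three permutations fail. The table lists the values of the points $r_1,r_2,\dots$ of each peeling.
\[
\begin{array}{c|cccc}
 & U & D & L & R\\ \hline
531642 & 6 & 1 & 5,6 & 2,1\\
53627184 & 8,4 & 1 & 5 & 4\\
246975318 & 9 & 1,8,9 & 2,1,8,9 & 8,9
\end{array}
\]
In every case, the last point listed has at least two remaining points on each side along the perpendicular axis, so (P4) applies. \qed

\end{document}
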